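\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,natbib,a4wide,dsfont}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\one}{\mathds{1}}

\begin{document}

\title{A first moment proof of hidden regular variation\\ for marked point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dombry, Tillier and Wintenberger showed that a point process with independent regularly
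varying marks is regularly varying off the cone of point measures with at most $k$ points,
and that the limit measure lives on measures with exactly $k+1$ points. We give a short
direct proof under the same assumptions. A test function of the process is compared with
the sum of its values over all subconfigurations of $k+1$ points. The mean of this sum is
explicit, and one deterministic inequality controls the difference. The argument treats all
$k\geq0$ at once and also covers triangular arrays.
\end{abstract}

\section{Introduction}

In a heavy-tailed model, a rare event is usually caused by a few very large values. Regular
variation describes the events for which one large value is enough. Hidden regular
variation, which goes back to \citet{Res02}, describes those that require several.

A framework for infinite-dimensional models was built by \citet{HL06}, who used test
functions vanishing near a point of a metric space, and by \citet{LRR14}, who replaced the
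point by a closed cone. Removing larger and larger cones reveals the successive big jumps
of a L\'evy process; see \citet{LRR14} and \citet{RBZ19}.

For point processes, results with one large point or cluster are due to \citet{HS10} and
\citet{DHS18}. The full hierarchy for independently marked point processes was found by
\citet{DTW22}. Their proof starts with a convergence criterion in terms of modified Laplace
functionals, which rests on two-sided estimates of the distance to the cone and on the
convergence theory of point processes. The criterion is then verified for three models,
separately for $k=0$ and $k\geq1$, using Janossy measures for a general base process.
\citet{BW25} extended the theory to cluster processes. The closest work to ours is the
monograph of \citet{BMM25}, which characterises hidden regular variation of point processes
under very general scalings and deduces simplified proofs of several results of
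\citet{DTW22}.

In this paper, we prove the main results of \citet{DTW22}, their Theorems 3.1, 3.2 and 3.4,
without any convergence criterion or characterisation theorem for point processes. We test
the law of the process $\Pi$ against a function $f$, as the definition of convergence asks,
and use the approximation
\begin{equation}\label{eq:idea}
f(\Pi)\approx\sum_{|I|=k+1}f(\Pi_I),
\end{equation}
where $\Pi_I$ consists of the points of $\Pi$ with index in $I$. By linearity of
expectation, the mean of the right-hand side is exactly an integral against the factorial
moment measure that appears in the limit. The error is handled by Lemma~\ref{lem:key} and a
union bound. We import only two standard facts on convergence of measures, recalled in
Proposition~\ref{prop:facts}. We do not revisit the applications to risk processes given by
\citet{DTW22}.

The approximation \eqref{eq:idea} is a version for functions of the first Bonferroni
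approximation, and its right-hand side is the analogue of the leading term in the factorial
moment expansion of \citet{Bla95}. That a $(k+2)$-th large point is negligible is already
the mechanism in \citet{LRR14} and \citet{DTW22}, and the last step of
Section~\ref{sec:proof-array} follows Lemma 5.8 of the latter. Our comparison with
\citet{BMM25} relies on the account of their method in their preface, not on a line-by-line
reading of their proofs, so some ingredients may be common to both.

The paper is organised as follows. Section~\ref{sec:background} fixes the setting,
Section~\ref{sec:results} states the theorems, and Section~\ref{sec:proofs} proves them.

\medskip
\textbf{Notation and shortcuts:} We write $\varepsilon_z$ for the unit mass at $z$, $[a]$
for the integer part of $a$, $a\wedge b=\min(a,b)$ and $a_+=\max(a,0)$. The cardinality of a
set $I$ is $|I|$, and $\binom{j}{k}=0$ when $j<k$. Results of \citet{DTW22} are numbered as
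in the arXiv version.

\section{Background on measure spaces and point processes}\label{sec:background}

\subsection{Background on measure spaces}

Let $C$ be a closed subset of a complete separable metric space $(S,d)$ and put
$C^r=\{y:d(y,C)<r\}$. The space $\bbM(S\setminus C)$ consists of the Borel measures on
$S\setminus C$ that are finite on $S\setminus C^r$ for every $r>0$. A \emph{test function}
is a bounded continuous function on $S$ that vanishes on some $C^r$. Convergence in
$\bbM(S\setminus C)$ means convergence of the integrals of all test functions.

\begin{proposition}\label{prop:facts}\
\begin{enumerate}
\item[i)] To prove convergence in $\bbM(S\setminus C)$, it is enough to consider uniformly
continuous test functions with values in $[0,1]$.
\item[ii)] If $\alpha_n\to\alpha$ and $\beta_n\to\beta$ weakly, as finite measures on two
separable metric spaces, then $\alpha_n\otimes\beta_n\to\alpha\otimes\beta$ weakly.
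\end{enumerate}
\end{proposition}

Item i) is part of the Portmanteau theorem \citep[Theorem 2.1]{LRR14}. Item ii) is
\citet[Theorem 2.8]{Bil99} after normalisation; if one limit is null, the mass of the
product tends to zero.

\subsection{Background on regular variation}

Let $\cX$ be a complete separable metric space with a continuous action $(u,x)\mapsto ux$
of the multiplicative group $(0,\infty)$ that fixes a point $0$. Write $|x|=d_\cX(0,x)$ and,
for a measure $\nu$ on $\cX\setminus\{0\}$,
\[
\bar\nu(s)=\nu(\{x:|x|\geq s\}),\qquad s>0.
\]
The notation $\nu\in\mathrm{RV}(\cX\setminus\{0\},(a_n),\mu)$ means that $a_n\to\infty$,
that $\mu$ is non-null, and that $n\nu(a_n\cdot)\to\mu$ in $\bbM(\cX\setminus\{0\})$.

\subsection{Background on point processes}

Let $\cT$ be another complete separable metric space. Give $E=\cT\times\cX$ the sum of the
two metrics, and set $F=\cT\times\{0\}$ and
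\[
E_s=E\setminus F^s=\{(t,x):|x|\geq s\}.
\]
Let $\cN$ be the set of point measures in $\bbM(E\setminus F)$, and let $\cN_k$ be the
closed cone of those with at most $k$ points, counted with multiplicity. Scaling acts on
the marks: $u\sum_i\varepsilon_{(t_i,x_i)}=\sum_i\varepsilon_{(t_i,ux_i)}$. As in
\citet[Section 2]{DTW22}, convergence in $\cN$ is metrised by the complete separable metric
\[
\rho(\pi,\pi')=\int_0^\infty\big(\rho_s(\pi|_{E_s},\pi'|_{E_s})\wedge1\big)e^{-s}\,\rmd s,
\]
where $\rho_s$ is the Prohorov distance between finite measures on $E_s$. If $\pi$ and
$\pi'$ agree on $E_\delta$, the integrand vanishes for $s\geq\delta$. Hence
\begin{equation}\label{eq:close}
\pi|_{E_\delta}=\pi'|_{E_\delta}\quad\Longrightarrow\quad\rho(\pi,\pi')<\delta.
\end{equation}
Comparing $\pi$ with its own restriction to $E_r$, we get in particular
\begin{equation}\label{eq:cone}
\pi(E_r)\leq k\quad\Longrightarrow\quad\pi\in\cN_k^r.
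\end{equation}

\section{Regular variation for marked point processes}\label{sec:results}

Throughout, $k\geq0$ is fixed and $X_1,X_2,\ldots$ are i.i.d.\ marks with law $\nu$ on
$\cX\setminus\{0\}$.

\subsection{Independently marked point processes}

Let $\Psi=\sum_{i=1}^N\varepsilon_{T_i}$ be a finite point process on $\cT$, with
$(N,T_1,\ldots,T_N)$ independent of the marks, and let
\begin{equation}\label{eq:Pi}
\Pi=\sum_{i=1}^N\varepsilon_{(T_i,X_i)}.
\end{equation}
The factorial moment measure of order $k+1$ of $\Psi$ is
\[
M_{k+1}(A)=\bbE\Big[\sum_{i_1,\ldots,i_{k+1}\ \mathrm{distinct}}
\one_{\{(T_{i_1},\ldots,T_{i_{k+1}})\in A\}}\Big],\qquad A\subset\cT^{k+1}\ \text{Borel}.
\]
Its total mass is $(k+1)!\,\bbE\binom{N}{k+1}$.

\begin{theorem}[{\citealp[Theorem 3.2]{DTW22}}]\label{thm:main}
Suppose that $\nu\in\mathrm{RV}(\cX\setminus\{0\},(a_n),\mu)$ and that $M_{k+1}$ is finite
and non-null. Then
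\[
n^{k+1}\bbP(a_n^{-1}\Pi\in\cdot)\longrightarrow\mu^*_{k+1}\quad
\text{in }\bbM(\cN\setminus\cN_k),
\]
where $\mu^*_{k+1}$ is the non-null measure
\begin{equation}\label{eq:limit}
\mu^*_{k+1}(B)=\frac1{(k+1)!}\int
\one_{\{\sum_{i=1}^{k+1}\varepsilon_{(t_i,x_i)}\in B\}}\,
M_{k+1}(\rmd t)\,\mu^{\otimes(k+1)}(\rmd x).
\end{equation}
\end{theorem}

\begin{example}
If $\Psi$ is a Poisson process with finite non-null intensity $\lambda$, then $\Pi$ is
Poisson with intensity $\lambda\otimes\nu$ and $M_{k+1}=\lambda^{\otimes(k+1)}$. This case
is Theorem 3.1 of \citet{DTW22}. Remark~\ref{rem:levy} shows that $\nu$ may then even have
infinite mass.
\end{example}

\subsection{Triangular arrays}

Now let $\Psi_n=\sum_{i=1}^{N_n}\varepsilon_{T_i^n}$, $n\geq1$, be finite point processes on
$\cT$, independent of the marks, and let $\Pi_n=\sum_{i=1}^{N_n}\varepsilon_{(T_i^n,X_i)}$.
Assume that $m_n=\bbE[N_n]$ is finite and tends to infinity.

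\begin{theorem}[{\citealp[Theorem 3.4]{DTW22}}]\label{thm:array}
Suppose that $\nu\in\mathrm{RV}(\cX\setminus\{0\},(a_n),\mu)$, that $m_n^{-1}\Psi_n$
converges weakly in probability to a probability measure $\lambda$, and that the variables
$(N_n/m_n)^{k+1}$ are uniformly integrable. Then
\[
n^{k+1}\bbP(a_{[nm_n]}^{-1}\Pi_n\in\cdot)\longrightarrow\mu^*_{k+1}\quad
\text{in }\bbM(\cN\setminus\cN_k),
\]
where $\mu^*_{k+1}$ is the non-null measure \eqref{eq:limit} with $\lambda^{\otimes(k+1)}$
in place of $M_{k+1}$.
\end{theorem}

Lemmas 5.5 and 5.7 of \citet{DTW22}, on which the original proof of this theorem relies,
assume that $\cT$ is locally compact. The proof below does not.

\section{Proofs related to Section~\ref{sec:results}}\label{sec:proofs}

In both theorems, $\mu^*_{k+1}$ is a multiple of the image of a non-null product measure
under a map with values in $\cN\setminus\cN_k$, so it is non-null. It is finite outside each
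$\cN_k^r$, by \eqref{eq:cone} and because $\bar\mu(r)<\infty$.

By Proposition~\ref{prop:facts}~i), it is enough to prove convergence of the integrals of a
uniformly continuous function $f:\cN\to[0,1]$ that vanishes on some $\cN_k^r$. We fix such
$f$ and $r$, and put
\[
\omega(\delta)=\sup\{|f(\pi)-f(\pi')|:\rho(\pi,\pi')<\delta\},\qquad 0<\delta\leq r.
\]
Then $\omega(\delta)\to0$ as $\delta\to0$, and \eqref{eq:cone} gives
\begin{equation}\label{eq:vanish}
f(\pi)=0\quad\text{whenever }\pi(E_r)\leq k.
\end{equation}
For a finite measure $M$ on $\cT^{k+1}$ and $\eta\in\bbM(\cX\setminus\{0\})$, write
\[
J(M,\eta)=\frac1{(k+1)!}\int f\Big(\sum_{i=1}^{k+1}\varepsilon_{(t_i,x_i)}\Big)
M(\rmd t)\,\eta^{\otimes(k+1)}(\rmd x),
\]
so that $\int f\,\rmd\mu^*_{k+1}=J(M_{k+1},\mu)$.

\subsection{Proof of Theorem~\ref{thm:main}}

The first lemma makes \eqref{eq:idea} precise. The second passes to the limit in $J$.

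\begin{lemma}\label{lem:key}
Let $\pi=\sum_i\varepsilon_{z_i}\in\cN$, and write $\pi_I=\sum_{i\in I}\varepsilon_{z_i}$
and $K_s=\pi(E_s)$. For $0<\delta\leq r$,
\begin{equation}\label{eq:key}
\Big|f(\pi)-\sum_{|I|=k+1}f(\pi_I)\Big|\leq
\binom{K_r}{k+1}\big(\omega(\delta)+\one_{\{K_\delta\geq k+2\}}\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:vanish}, a set $I$ contributes to the sum only if all its points lie in $E_r$,
and $f(\pi)=0$ if there is no such set. So $f(\pi)$ and the sum both lie between $0$ and
$\binom{K_r}{k+1}$. This proves \eqref{eq:key} when $K_r\leq k$ or $K_\delta\geq k+2$.
Otherwise $K_r=K_\delta=k+1$. The sum then reduces to the term $I=\{i:z_i\in E_r\}$, and
$\pi_I$ agrees with $\pi$ on $E_\delta$. By \eqref{eq:close},
$|f(\pi)-f(\pi_I)|\leq\omega(\delta)$.
\end{proof}

\begin{lemma}\label{lem:J}
Let $\nu_n\to\mu$ in $\bbM(\cX\setminus\{0\})$, and let $M^{(n)}\to M$ weakly as finite
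measures on $\cT^{k+1}$. Then $c_s=\sup_n\bar\nu_n(s)$ is finite for every $s>0$, and
$J(M^{(n)},\nu_n)\to J(M,\mu)$.
\end{lemma}

\begin{proof}
Let $\chi_s(x)=1\wedge(2|x|/s-1)_+$. The product of $\chi_s$ with a bounded continuous
function is a test function, so $\chi_s\nu_n\to\chi_s\mu$ weakly on $\cX$. Since $\chi_s=1$
on $\{|x|\geq s\}$, this gives $c_s<\infty$.

By \eqref{eq:vanish}, replacing $\eta$ by $\chi_r\eta$ does not change $J(M,\eta)$. Reading
$\varepsilon_z$ as the null measure for $z\in F$, the map
$(z_i)\mapsto\sum_{i=1}^{k+1}\varepsilon_{z_i}$ is continuous from $E^{k+1}$ to $\cN$,
because $\sum_i\varphi(z_i)$ is continuous for each test function $\varphi$ on $E$. The
integrand of $J$ is therefore bounded and continuous. We conclude by applying
Proposition~\ref{prop:facts}~ii) to $M^{(n)}\otimes(\chi_r\nu_n)^{\otimes(k+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
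We take expectations in \eqref{eq:key} with $\pi=\Pi$. Each set $I$ has $(k+1)!$ orderings,
and the marks are i.i.d.\ and independent of $\Psi$. So the definition of $M_{k+1}$ gives
\[
\bbE\Big[\sum_{|I|=k+1}f(\Pi_I)\Big]=J(M_{k+1},\nu).
\]
On the right-hand side, $\binom{K_r}{k+1}=\sum_{|I|=k+1}\one_{A_I}$, where
$A_I=\{|X_i|\geq r\text{ for all }i\in I\}$. On $A_I$, we have $K_\delta\geq k+2$ exactly
when $|X_j|\geq\delta$ for some $j\leq N$ outside $I$. Given $N$, this last event has
probability at most $1\wedge N\bar\nu(\delta)$ and is independent of $A_I$, which has
probability $\bar\nu(r)^{k+1}$. Hence
\begin{equation}\label{eq:mean}
\big|\bbE f(\Pi)-J(M_{k+1},\nu)\big|\leq\bar\nu(r)^{k+1}\,
\bbE\Big[\binom N{k+1}\Big(\omega(\delta)+1\wedge N\bar\nu(\delta)\Big)\Big].
\end{equation}

This bound holds for every mark distribution. We apply it to $a_n^{-1}\Pi$, whose marks have
law $\nu_n/n$ with $\nu_n=n\nu(a_n\cdot)\to\mu$. Multiplying by $n^{k+1}$, we obtain
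\[
\big|n^{k+1}\bbE f(a_n^{-1}\Pi)-J(M_{k+1},\nu_n)\big|\leq c_r^{k+1}\,
\bbE\Big[\binom N{k+1}\Big(\omega(\delta)+1\wedge\frac{c_\delta N}{n}\Big)\Big].
\]
Since $\bbE\binom N{k+1}<\infty$, dominated convergence shows that the right-hand side tends
to $0$ when $n\to\infty$ and then $\delta\to0$. Finally,
$J(M_{k+1},\nu_n)\to J(M_{k+1},\mu)=\int f\,\rmd\mu^*_{k+1}$ by Lemma~\ref{lem:J}.
\end{proof}

\begin{remark}\label{rem:levy}
Lemma~\ref{lem:key} allows infinitely many points. Let $\Pi$ be Poisson with intensity
$\lambda\otimes\nu$, where $\lambda$ is finite and
$\nu\in\mathrm{RV}(\cX\setminus\{0\},(a_n),\mu)$ may have infinite mass. The factorial moment
measures of $a_n^{-1}\Pi$ are the powers of its intensity $n^{-1}\lambda\otimes\nu_n$
\citep[Chapter 4]{LP17}. The right-hand side of \eqref{eq:key} is at most
$\omega(\delta)\binom{K_r}{k+1}+(k+2)\binom{K_\delta}{k+2}$. Taking expectations,
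\[
\big|n^{k+1}\bbE f(a_n^{-1}\Pi)-J(\lambda^{\otimes(k+1)},\nu_n)\big|\leq
(\lambda(\cT)c_r)^{k+1}\omega(\delta)+(\lambda(\cT)c_\delta)^{k+2}/n,
\]
and the convergence in Theorem~\ref{thm:main} follows as before.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:array}}\label{sec:proof-array}

\begin{proof}[Proof of Theorem~\ref{thm:array}]
Put $W_n=N_n/m_n$ and $\nu_n=nm_n\,\nu(a_{[nm_n]}\cdot)$, so that $\bbE[W_n]=1$ and
$\nu_n\to\mu$. Let $M^{(n)}$ be the factorial moment measure of order $k+1$ of $\Psi_n$,
divided by $m_n^{k+1}$. The marks of $a_{[nm_n]}^{-1}\Pi_n$ have law $\nu_n/(nm_n)$, so
\eqref{eq:mean} gives
\[
\big|n^{k+1}\bbE f(a_{[nm_n]}^{-1}\Pi_n)-J(M^{(n)},\nu_n)\big|\leq c_r^{k+1}\,
\bbE\Big[W_n^{k+1}\Big(\omega(\delta)+1\wedge\frac{c_\delta W_n}{n}\Big)\Big].
\]
The variables $W_n^{k+1}$ are uniformly integrable and $W_n/n\to0$ in probability. The
upper limit of the right-hand side as $n\to\infty$ is thus at most
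$c_r^{k+1}\omega(\delta)\sup_n\bbE[W_n^{k+1}]$, which tends to $0$ with $\delta$.

By Lemma~\ref{lem:J}, it remains to show that $M^{(n)}\to\lambda^{\otimes(k+1)}$ weakly. Let
$g:\cT^{k+1}\to[0,1]$ be continuous. Then $\int g\,\rmd M^{(n)}=\bbE[\xi_n]$, where
\[
\xi_n=m_n^{-(k+1)}\sum_{i_1,\ldots,i_{k+1}\ \mathrm{distinct}}
g(T^n_{i_1},\ldots,T^n_{i_{k+1}}).
\]
At most $\binom{k+1}2N_n^k$ tuples have a repeated index, so
\[
0\leq\int g\,\rmd(m_n^{-1}\Psi_n)^{\otimes(k+1)}-\xi_n\leq\binom{k+1}2\frac{W_n^k}{m_n}
\longrightarrow0\quad\text{in probability}.
\]
By Proposition~\ref{prop:facts}~ii), the integral in this display tends in probability to
$\int g\,\rmd\lambda^{\otimes(k+1)}$, and hence so does $\xi_n$. Since
$0\leq\xi_n\leq W_n^{k+1}$, uniform integrability gives convergence of the means.
\end{proof}

\end{document}
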